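\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{$\cA$-free Rigidity and the Four-State Problem\\ for First Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

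\begin{document}
\maketitle

\begin{abstract}
Can a non-constant divergence-free matrix field take only four values, if no two of them can meet along a hyperplane? We show that it cannot, in any dimension. Consequently the four-state problem is rigid for every homogeneous first order operator with constant coefficients. For systems with three unknowns whose characteristic set contains no plane, we obtain rigidity for any finite number of states.

The four-state theorem extends that of Chleb\'ik and Kirchheim for gradients, and it is optimal: rigidity fails for five states by an example of Kirchheim and Preiss, and for four states and operators of higher order by an example of Sorella and Tione.
\end{abstract}

\section{Introduction}

The linear system
\begin{equation}\label{eq:A}
\cA z:=\sum_{a=1}^N A^{(a)}\de_a z=0,\qquad z:\Omega\subset\R^N\to\R^d,
\end{equation}
with constant real $l\times d$ matrices $A^{(a)}$, is the common form of the balance laws and compatibility conditions of continuum physics \cite{Ta}. Two states can be joined by a planar jump solving \eqref{eq:A} precisely when their difference belongs to the wave cone of $\cA$. Otherwise they are called incompatible. The \emph{$K$-state problem} asks whether a measurable solution with values in a set of $K$ pairwise incompatible states has to be constant. If so, the problem is called rigid.

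For gradients the answer is known. Two states are rigid by Ball and James \cite{BaJa}, three by \v Sver\'ak (see \cite{Ki}), and four by Chleb\'ik and Kirchheim \cite{ChKi}, whose proof was recently simplified in \cite{Bu}. Kirchheim and Preiss found a non-constant solution with five states \cite{Ki}, see also \cite{FoSz}.

For the general system \eqref{eq:A}, two-state rigidity was proved by Chiodaroli, Feireisl, Kreml and Wiedemann \cite{CFKW}, and it was extended to operators of any order in \cite{DPR}. As observed in \cite{CFKW}, every system \eqref{eq:A} can be written as $\Div Z=0$ for a matrix field $Z$, and incompatibility then means that the differences have rank $N$. For the divergence, three-state rigidity is due to Palombaro and Ponsiglione \cite{PaPo}, following Garroni and Nesi \cite{GaNe}. On the other hand, Sorella and Tione \cite{SoTi} constructed an operator of higher order for which four states are not rigid. For first order systems these results leave exactly the case $K=4$ undecided. As far as we know it has been open even for divergence-free $3\times3$ matrices.

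In this paper we prove that the four-state problem is rigid for every system \eqref{eq:A} (Theorem~\ref{t:four}). No constant rank condition is needed, and no regularity of the interfaces. For a class of systems which includes the wave equation in two space dimensions, we prove rigidity for all $K$ (Theorem~\ref{t:many}).

The difficulty is that the statement is false for approximate solutions, already with three states \cite{GaNe}; see \cite{RRT} for a quantitative study. Hence it cannot be read off from the constraints on Young measures. The proof in \cite{ChKi} does exploit exactness, but through the Monge--Amp\`ere equation in the plane. We use that theorem for $N=2$, and need another mechanism for $N\ge3$.

Our starting point is the argument of \cite{CFKW}: if a divergence-free field is close to a scalar function times a fixed matrix, then this matrix almost annihilates the gradient of the scalar. We apply it across many scales, taking as the scalar the local volume fraction of the complement of one phase, and we apply it to two fields. The first is $Z$ itself, and we obtain a characteristic direction along which the phase is left. The second is a quadratic tensor which records the flux of the energy of oscillations, and whose divergence is under control only because the solution is exact. We obtain that this flux is orthogonal to the direction just found. Together these facts produce characteristic directions, one for each phase involved, which are mutually tangent to the characteristic set in an averaged sense (Theorem~\ref{t:tangent}). With four states the characteristic set is cut out by cubics, and such a configuration forces the system to split into systems in fewer variables.

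Some further ideas are borrowed. That concentrations of $\cA$-free fields point into the wave cone is the theorem of De Philippis and Rindler \cite{DR}. The conservation law for our tensor is a version of the transport of H-measures of Tartar and G\'erard \cite{Ta2,Ge}. The heat flow computations are in the tradition of Bellman functions \cite{PV} and of F\"ollmer's representation of entropy \cite{Fo}.

Section~\ref{s:prelim} fixes notation and collects facts on the heat flow. Section~\ref{s:tangent} contains the tangency theorem and its proof. The rigidity theorems are derived in Section~\ref{s:appl}.

\section{Finite-state solutions and the heat flow}\label{s:prelim}

\subsection{Wave cone and divergence form}

Throughout, $\Omega\subset\R^N$ is open and connected, and equations are understood in the sense of distributions. The symbol of \eqref{eq:A} is $\bA(\xi)=\sum_a\xi_aA^{(a)}$.

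\begin{definition}[Incompatible states]
The \emph{wave cone} of $\cA$ is $\Lambda=\bigcup_{\xi\ne0}\ker\bA(\xi)$. States $z_1,\dots,z_K\in\R^d$ are \emph{pairwise incompatible} if $z_j-z_k\notin\Lambda$ for $j\ne k$.
\end{definition}

Following \cite{CFKW}, define $Z_k\in\R^{l\times N}$ by $Z_k\xi=\bA(\xi)z_k$. Pairwise incompatibility is equivalent to
\begin{equation}\label{eq:rank}
\rank(Z_j-Z_k)=N\qquad\text{for }j\ne k.
\end{equation}
A field with these values is $z=\sum_k\chi_kz_k$, where $\chi=(\chi_1,\dots,\chi_K)$ takes values in the standard basis $\{e_1,\dots,e_K\}$ of $\R^K$. Equation \eqref{eq:A} becomes
\begin{equation}\label{eq:div}
\Div\sum_k\chi_kZ_k=\sum_kZ_k\nabla\chi_k=0 .
\end{equation}
We write
\[
H=\Big\{\lambda\in\R^K:\sum_k\lambda_k=0\Big\},\qquad M(\lambda)=\sum_k\lambda_kZ_k ,
\]
and call the vectors $e_j-e_k$, $j\ne k$, \emph{edges}. Thus \eqref{eq:rank} says that $M(\lambda)$ is injective whenever $\lambda$ is an edge.

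\begin{definition}[Inward vector]
Let $i\in S\subset\{1,\dots,K\}$. A vector $\lambda\in H$ is \emph{inward at $i$ within $S$} if $\lambda_i=-1$, $\lambda_k\ge0$ for $k\ne i$, and $\lambda_k=0$ for $k\notin S$.
\end{definition}

Cubic forms are written as $p(\xi)=\sum p_{abc}\xi_a\xi_b\xi_c$ with real symmetric coefficients. They enter through the following observation.

\begin{lemma}\label{l:minors}
If $d=3$ and $\cA z=0$, then $p(\de)z=0$ for every $3\times3$ minor $p$ of $\bA$.
\end{lemma}
\begin{proof}
Apply to the three equations concerned the operator whose symbol is the adjugate of their symbol.
\end{proof}

\subsection{The heat flow}

Let $g_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, $P_tf=g_t*f$ and $\cL=\de_t-\Delta$. Here $t>0$ is an auxiliary variable, and $\nabla$ and $\Div$ act in $x$ only. Given a point $\bx_0=(x_0,t_0)$, let $Y_s$ be Brownian motion with generator $\Delta$ started at $x_0$. We call $s\mapsto(Y_s,t_0-s)$, $0\le s<t_0$, \emph{the path from $\bx_0$}, and we set
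\[
\av{f}=\int_0^{t_0}P_{t_0-t}[f(\cdot,t)](x_0)\dd t=\mathbb E\int_0^{t_0}f(Y_s,t_0-s)\dd s .
\]
If $F$ is smooth and bounded for $r\le t\le t_0$, and the positive or the negative part of $\cL F$ is integrable there with respect to $\av{\cdot}$, then It\^o's formula and localization give
\begin{equation}\label{eq:duhamel}
F(\bx_0)=P_{t_0-r}[F(\cdot,r)](x_0)+\av{1_{t>r}\,\cL F}.
\end{equation}
If $F\ge0$ and $\cL F\ge0$, then $F$ is a supermartingale along the path. So for every relatively closed subset $\mathcal C$ of the half-space,
\begin{equation}\label{eq:hit}
F(\bx_0)\ge\mathbb P(\text{the path from $\bx_0$ meets }\mathcal C)\,\inf_{\mathcal C}F .
\end{equation}
Finally we use Nelson's hypercontractive inequality \cite{Ne}: the Gaussian noise operator with correlation $\sqrt{1-\kappa}$, $0<\kappa<1$, is a contraction from $L^{2-\kappa}$ to $L^2$. For a characteristic function $f$ it gives
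\begin{equation}\label{eq:nelson}
P_{(1-\kappa)t}\big[(P_{\kappa t}f)^2\big]\le(P_tf)^{2/(2-\kappa)}\le(P_tf)^{1+\kappa/2}.
\end{equation}

\section{Mutually tangent characteristic directions}\label{s:tangent}

The following theorem holds for any number of states, and does not assume \eqref{eq:rank}.

\begin{theorem}\label{t:tangent}
Let $\chi:\Omega\to\{e_1,\dots,e_K\}$ be a measurable solution of \eqref{eq:div} which is not a.e.\ constant. Let $\cP$ be a finite set of cubic forms such that $p(\de)\chi=0$ for $p\in\cP$. Then there are a subspace $W\subset\R^N$ and a set $S\subset\{1,\dots,K\}$, $|S|\ge2$, with the following property. For every $i\in S$ there are a vector $\lambda^i$, inward at $i$ within $S$, and a symmetric positive semidefinite $N\times N$ matrix $\Gamma_i\ne0$ such that
\begin{gather}
\ran\Gamma_i\subset W\cap\ker M(\lambda^i),\label{eq:T1}\\
\sum_{a,b,c}p_{abc}\,w_a(\Gamma_i)_{bc}=0\qquad\text{for all }w\in W,\ p\in\cP.\label{eq:T2}
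\end{gather}
\end{theorem}

\begin{remark}
If $\Gamma_i=\nu_i\otimes\nu_i$, then \eqref{eq:T2} says that $\nabla p(\nu_i)\perp W$. Thus a single subspace $W$ contains all the directions $\nu_i$ and is tangent to $\{p=0\}$ at each of them.
\end{remark}

The proof occupies the five subsections below. As $\chi$ is not locally constant, we may translate and dilate so that $B_4\subset\Omega$ and $\chi$ is not a.e.\ constant in $B_1$. Extend $\chi$ by $e_1$ outside $\Omega$ and put
\[
\theta(\cdot,t)=P_t\chi,\qquad \iota=1-|\theta|^2=\sum_k\theta_k(1-\theta_k).
\]
Along the path from $\bx_0$, $\theta$ is a continuous martingale which converges to $e_k$ with probability $\theta_k(\bx_0)$. Since $\cL\iota=2|\nabla\theta|^2$, we have
\begin{equation}\label{eq:iota}
\iota(\cdot,t)=2\int_0^tP_{t-s}|\nabla\theta(\cdot,s)|^2\dd s,\qquad
\theta_k(1-\theta_k)\le\iota\le2(1-\theta_k)
\end{equation}
for every $k$. The constants $c,C>0$ may depend on $\chi$, $\cP$ and the $Z_k$. They do not depend on the point considered or on the parameters $\eta,\ep$ introduced later.

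\subsection{A conserved tensor}

For $p\in\cP$ and $w\in\R^N$ let $q_w(\xi)=\sum p_{abc}w_a\xi_b\xi_c$, and write $q_a$ when $w$ is the $a$-th unit vector. The dependence on $p$ is suppressed. Fix $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$. Define a field $D$ of symmetric positive semidefinite matrices by
\[
w\cdot D(\cdot,t)w=\int_0^tP_{t-s}\Big[\zeta s^2\sum_{p\in\cP}|\nabla q_w(\de)\theta(\cdot,s)|^2\Big]\dd s .
\]
Note that $\cL(w\cdot Dw)\ge0$.

\begin{lemma}\label{l:tensor}
For $0<t\le1$ there are smooth matrix fields $\tau$ and $T(\cdot,t)=\int_0^tP_{t-s}\tau(\cdot,s)\dd s$, and a field $R$ of $3$-tensors, such that
\begin{gather*}
|D|+\int_0^tP_{t-s}|\tau(\cdot,s)|\dd s\le C\iota,\qquad |\Div T|\le C,\\
T=D+\Div R,\qquad |R|\le C\sqrt t\,\iota .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\cE(\cdot,s)=P_{s/2}|\nabla\theta(\cdot,s/2)|^2$. The Cauchy--Schwarz inequality and \eqref{eq:iota} give
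\begin{equation}\label{eq:E}
s^k|\nabla^{k+1}\theta(\cdot,s)|^2\le C_k\,\cE(\cdot,s),\qquad\int_0^tP_{t-s}\cE(\cdot,s)\dd s\le\iota(\cdot,t)
\end{equation}
for all $s,t>0$ and $k\ge0$. For smooth functions $f,v$ set
\begin{align*}
J_a(f,v)&=v\,q_a(\de)f+f\,q_a(\de)v-\sum_{b,c}p_{abc}\,\de_bf\,\de_cv\\
&=3v\,q_a(\de)f+\sum_{b,c}\de_b\big[p_{abc}(f\de_cv-2v\de_cf)\big].
\end{align*}
The first expression shows that $\sum_a\de_aJ_a(f,v)=v\,p(\de)f+f\,p(\de)v$. Let
\[
\tau^0_{ja}=\frac{s^2}3\sum_{p\in\cP}\sum_fJ_a\big(f,q_j(\de)f\big),
\]
where $f$ runs through the components of $\nabla\theta(\cdot,s)$. By the second expression, $\tau^0_{ja}=\mathsf d_{ja}+\sum_b\de_b\mathsf r_{jab}$, where
\begin{gather*}
\mathsf d_{ja}=s^2\sum_{p,f}q_j(\de)f\;q_a(\de)f,\\
\mathsf r_{jab}=\frac{s^2}3\sum_{p,f,c}p_{abc}\big(f\,\de_cq_j(\de)f-2\,q_j(\de)f\;\de_cf\big).
\end{gather*}
By \eqref{eq:E}, $|\mathsf d|+|\nabla\mathsf r|\le C\cE$ and $|\mathsf r|\le C\sqrt s\,\cE$.

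Since $p(\de)\chi=0$ in $B_4$, the function $p(\de)\theta(\cdot,s)$ and all its derivatives are $O(s^k)$ on $B_3$ for every $k$. Hence $|\Div\tau^0|\le C$ on $B_3$ for $s\le1$. Put
\[
\tau=\zeta\mathsf d+\Div(\zeta\mathsf r)=\zeta\tau^0+\mathsf r\nabla\zeta,\qquad R(\cdot,t)=\int_0^tP_{t-s}(\zeta\mathsf r)\dd s .
\]
Then $|\tau|\le C\cE$ and $|\Div\tau|\le C(1+\cE)$, and all assertions follow from \eqref{eq:E}.
\end{proof}

\subsection{The choice of $W$ and $S$}

From now on points $\bx=(x,t)$ are taken in $\R^N\times(0,1]$. For a subspace $W$ with orthogonal projection $\pi_W$ let
\[
\beta_W=\tr(\pi_WD)+t+P_t1_{\R^N\setminus B_1}.
\]
Then $\beta_W\ge0$ and $\cL\beta_W\ge0$. Moreover $\beta_W(x,t)<1/2$ implies $x\in B_1$, because $B_1$ is convex. We call $W$ \emph{admissible} if there are points $\bx_n$ with
\begin{equation}\label{eq:adm}
\beta_W(\bx_n)\to0,\qquad\max_k\theta_k(\bx_n)\le\tfrac34 .
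\end{equation}
The subspace $\{0\}$ is admissible. Indeed, take two Lebesgue points of $\chi$ in $B_1$ with different values, one of them $e_k$. For small $t$ the function $\theta_k(\cdot,t)$ takes the value $1/2$ on the segment between them.

We fix an admissible $W$ of maximal dimension and a sequence \eqref{eq:adm} for which $\theta(\bx_n)$ converges to some $\bar\theta$. Let
\[
S=\{k:\bar\theta_k>0\},\qquad\beta=\beta_W+\sum_{k\notin S}\theta_k .
\]
Then $|S|\ge2$, $\cL\beta\ge0$ and $\beta(\bx_n)\to0$. We write $\nu^\perp=\nu-\pi_W\nu$.

\begin{lemma}\label{l:elliptic}
At every point, and for every unit vector $\nu$,
\[
\nu\cdot D\nu\ge c\,\iota\,|\nu^\perp|^2-C\beta .
\]
\end{lemma}

\begin{proof}
First let $\nu\perp W$, and set $F_\nu=\nu\cdot D\nu+\beta_W$. On the set $\mathcal C=\{\max_k\theta_k\le3/4\}$ we have $F_\nu\ge c$, uniformly in $\nu$. Otherwise, since $D$ is bounded, $W\oplus\R\nu$ would be admissible for some limiting unit vector $\nu\perp W$.

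At a point outside $\mathcal C$ we have $\theta_k>3/4$ for some $k$. With probability $1-\theta_k\ge\iota/2$ the function $\theta_k$ tends to $0$ along the path from this point. In that event it takes the value $3/4$, so the path meets $\mathcal C$. By \eqref{eq:hit}, $F_\nu\ge c\iota$ everywhere. For a general unit vector, use $\nu^\perp\cdot D\nu^\perp\le2\nu\cdot D\nu+2\beta_W$.
\end{proof}

\subsection{The inward vector and a probability measure}\label{ss:measure}

Fix $i\in S$ for the rest of the proof, and write
\[
\rho=1-\theta_i>0,\qquad\lambda=\frac{\theta-e_i}{\rho}.
\]
Then $\cL\rho=0$ and $\iota\le2\rho$. The function $\lambda$ is bounded, with values in $H$, $\lambda_i=-1$ and $\lambda_k\ge0$ for $k\ne i$.

Let $\Sigma$ be the compact set of all limits of $(\rho,\lambda)$ along sequences of points on which $\beta\to0$. Every $\eta\in(0,1/4)$ is the first coordinate of a point of $\Sigma$. Indeed, the path from $\bx_n$ meets $\{\rho=\eta\}$ with probability at least $\theta_i(\bx_n)\to\bar\theta_i>0$, so $\inf_{\{\rho=\eta\}}\beta=0$ by \eqref{eq:hit}. Therefore
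\[
\Sigma_0=\big\{\lim\lambda^{(n)}:\ (\eta_n,\lambda^{(n)})\in\Sigma,\ 0<\eta_n\to0\big\}
\]
is nonempty and compact. Its elements are inward at $i$ within $S$, since $\theta_k\le\beta$ for $k\notin S$. We let $\bar\lambda$ be an element of $\Sigma_0$ \emph{of maximal norm}. It will be the vector $\lambda^i$.

Take $(\eta_n,\lambda^{(n)})\in\Sigma$ converging to $(0,\bar\lambda)$, with $\eta_n>0$. For each large $n$ we choose a point $\bx_0=(x_0,t_0)$ at which $(\rho,\lambda)$ is within $\eta_n/2$ of $(\eta_n,\lambda^{(n)})$. Dropping the index $n$, we write
\[
\eta=\rho(\bx_0),\qquad\ell=\log(1/\eta),\qquad\beta_0=\beta(\bx_0).
\]
For fixed $n$ we can take $\beta_0$ as small as we wish. Call a quantity \emph{negligible} if, for fixed $n$, it tends to zero whenever $\beta_0\to0$. Examples are $\sqrt{\beta_0}$, $t_0$, and the supremum of $\operatorname{dist}((\rho,\lambda),\Sigma)$ over $\{\beta\le\sqrt{\beta_0}\}$. Only finitely many negligible quantities occur below, and we choose $\bx_0$ so that all of them are at most $\eta^5$ in absolute value. Unless stated otherwise, limits refer to $n\to\infty$. In particular $\eta\to0$ and $\lambda(\bx_0)\to\bar\lambda$.

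Put $\delta=\sqrt\eta$ and
\[
\varphi(\rho)=\rho\log\Big(1+\frac\delta\rho\Big),\qquad\text{so that}\qquad-\varphi''(\rho)=\frac{\delta^2}{\rho(\rho+\delta)^2}\le\frac1\rho .
\]
We apply \eqref{eq:duhamel} to $\rho\log(1/\rho)$, $\varphi(\rho)$ and $\sqrt\rho$, and let $r\to0$. Since the initial values of $\rho$ are $0$ and $1$, we get
\begin{equation}\label{eq:entropy}
\begin{gathered}
\av{|\nabla\rho|^2/\rho}=\eta\ell,\qquad
\av{-\varphi''(\rho)|\nabla\rho|^2}=\varphi(\eta)-\eta\varphi(1)=\tfrac12\eta\ell,\\
\av{\rho^{-3/2}|\nabla\rho|^2}\le4\sqrt\eta .
\end{gathered}
\end{equation}
Thus
\[
\int f\dd m=\frac2{\eta\ell}\av{-f\,\varphi''(\rho)|\nabla\rho|^2}
\]
defines a probability measure $m$, and $\nu=\nabla\rho/|\nabla\rho|$ is defined $m$-a.e. We let $\Gamma_i$ be a subsequential limit of $\int\nu\otimes\nu\dd m$. It is positive semidefinite with trace one. Theorem~\ref{t:tangent} follows once we show
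\begin{gather}
\int|M(\bar\lambda)\nu|^2\dd m\to0,\qquad\int|\nu^\perp|^2\dd m\to0,\label{eq:goal1}\\
\int q_w(\nu)\dd m\to0\qquad(w\in W,\ p\in\cP).\label{eq:goal2}
\end{gather}

\begin{lemma}\label{l:good}
The set $\cG=\{\eta^2\le\rho\le\eta^{1/4},\ \beta\le\sqrt{\beta_0}\}$ satisfies $m(\cG)\to1$ and $\sup_\cG|\lambda|\le|\bar\lambda|+o(1)$.
\end{lemma}

\begin{proof}
On $\{\rho>\eta^{1/4}\}$ we have $-\varphi''(\rho)\le\sqrt\eta/\rho$, and on $\{\rho<\eta^2\}$ we have $-\varphi''(\rho)\le\eta\rho^{-3/2}$. By \eqref{eq:entropy} both sets have $m$-measure $O(\sqrt\eta)$.

By \eqref{eq:hit}, the path from $\bx_0$ meets $\{\beta\ge\sqrt{\beta_0}\}$ with probability at most $\sqrt{\beta_0}$. The strong Markov property at the hitting time and \eqref{eq:iota} give
\[
\av{1_{\beta\ge\sqrt{\beta_0}}\,|\nabla\rho|^2}\le\sqrt{\beta_0}\le\eta^5 .
\]
Hence $m(\rho\ge\eta^2,\ \beta\ge\sqrt{\beta_0})\le2\eta^2/\ell$.

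Finally, at a point of $\cG$ the pair $(\rho,\lambda)$ is within $\eta^5$ of an element of $\Sigma$. The first coordinate of this element lies in $[\eta^2/2,2\eta^{1/4}]$. So every limit of values of $\lambda$ on the sets $\cG$ belongs to $\Sigma_0$.
\end{proof}

\subsection{What the two divergence constraints imply}

The next lemma is the multiscale form of the argument in \cite{CFKW}. The ratio $Z/\rho$ varies by a bounded amount in total, whereas by \eqref{eq:entropy} the corresponding amount for $\log\rho$ is $\ell$.

\begin{lemma}\label{l:key}
Let $Z$ be a smooth vector or matrix field, possibly depending on $n$, with $|Z|\le C\rho$ and $\av{|\cL Z|}\le C\eta$. Then $\sigma=Z/\rho$ satisfies
\begin{equation}\label{eq:variance}
\av{\rho|\nabla\sigma|^2}\le C\eta .
\end{equation}
If in addition $Z$ has $N$ columns and $|\Div Z|\le C$ on $\cG$, then $\int|\sigma\nu|^2\dd m\to0$.
\end{lemma}

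\begin{proof}
Since $\cL\rho=0$, any smooth $Z$ satisfies
\begin{equation}\label{eq:bellman}
\cL\big(\rho|\sigma|^2\big)=2\sigma\cdot\cL Z-2\rho|\nabla\sigma|^2 .
\end{equation}
As $0\le\rho|\sigma|^2\le C\rho$, estimate \eqref{eq:variance} follows from \eqref{eq:duhamel}. Next,
\[
\sigma\nabla\rho=\Div Z-\rho\Div\sigma .
\]
Using $\av{1}=t_0\le\eta^5$, we obtain
\[
\int_\cG|\sigma\nu|^2\dd m\le\frac2{\eta\ell}\av{1_\cG|\sigma\nabla\rho|^2/\rho}\le\frac C{\eta\ell}\big(t_0\eta^{-2}+\eta\big)\to0 .
\]
The complement of $\cG$ contributes $o(1)$ by Lemma~\ref{l:good}.
\end{proof}

We now prove \eqref{eq:goal1} in three steps.

\medskip\noindent
\emph{Step 1: $\lambda$ is almost constant.} Let $\gamma=\bar\lambda\cdot(\bar\lambda-\lambda)$. Lemma~\ref{l:key} with $Z=\theta-e_i$ gives $\av{\rho|\nabla\gamma|^2}\le C\eta$. Since $\cL(\rho\gamma)=0$ and $\varphi/\rho-\varphi'=\delta/(\rho+\delta)$, we have
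\[
\cL\big(\gamma\varphi(\rho)\big)=-\gamma\varphi''(\rho)|\nabla\rho|^2+\frac{2\delta}{\rho+\delta}\nabla\gamma\cdot\nabla\rho .
\]
By \eqref{eq:duhamel}, \eqref{eq:entropy} and the Cauchy--Schwarz inequality,
\[
\Big|\int\gamma\dd m\Big|\le\frac C{\eta\ell}\Big(|\gamma(\bx_0)|\varphi(\eta)+\eta\varphi(1)+\eta\sqrt\ell\Big)\to0,
\]
because $\gamma(\bx_0)\to0$ and $\varphi(\eta)\le\eta\ell$. Now $|\lambda-\bar\lambda|^2=|\lambda|^2-|\bar\lambda|^2+2\gamma$, so Lemma~\ref{l:good} yields $\int|\lambda-\bar\lambda|^2\dd m\to0$.

\medskip\noindent
\emph{Step 2: the linear constraint.} Let $Z=M(\theta-e_i)$. Then $\cL Z=0$ and $\sigma=M(\lambda)$. Since \eqref{eq:div} holds in $B_4$, $\Div Z$ is bounded on $B_1\times(0,1]$, which contains $\cG$. Lemma~\ref{l:key} gives $\int|M(\lambda)\nu|^2\dd m\to0$. With Step 1 this proves the first half of \eqref{eq:goal1}.

\medskip\noindent
\emph{Step 3: the quadratic constraint.} We discard the coarsest scales of $T$, in order to make the term $\Div R$ small. Fix $\ep\in(0,1)$, let $\kappa=\ep^2/\ell$, and write
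\[
\widehat F(\cdot,t)=P_{(1-\kappa)t}[F(\cdot,\kappa t)].
\]
Then $\widehat\rho=\rho$, $\widehat\iota\le\iota$ and $\widehat\beta\le\beta$. By Lemma~\ref{l:tensor}, $|\widehat T|\le C\rho$ and $|\Div\widehat T|\le C$. Also $\cL\widehat T=\kappa\widehat\tau$, so
\[
\av{|\cL\widehat T|}\le\int_0^{\kappa t_0}P_{t_0-s}|\tau(\cdot,s)|(x_0)\dd s\le C\eta .
\]
Lemma~\ref{l:key} therefore gives
\begin{equation}\label{eq:Tnu}
\int\rho^{-2}|\widehat T\nu|^2\dd m\to0 .
\end{equation}

To bound $\widehat T$ from below, we differentiate the kernel and split the resulting integral at $|y|^2=32\ell t$:
\[
|\Div\widehat R(x,t)|\le C\sqrt\kappa\int\frac{|y|}{\sqrt t}\,g_{(1-\kappa)t}(y)\,\iota(x-y,\kappa t)\dd y\le C\ep\,\widehat\iota(x,t)+C\eta^4 .
\]
Averaging the inequality of Lemma~\ref{l:elliptic} for each fixed unit vector, we conclude that on $\cG$
\[
\nu\cdot\widehat T\nu\ge\big(c|\nu^\perp|^2-C\ep\big)\,\widehat\iota-C\eta^4 .
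\]
On $\cG$ we also have $\eta^4\le\eta^2\rho$ and, by \eqref{eq:iota} and \eqref{eq:nelson},
\[
\widehat\iota\ge\rho-\widehat{\rho^2}\ge\rho\,(1-\rho^{\kappa/2})\ge\rho\,(1-e^{-\ep^2/8}).
\]
So on $\cG\cap\{c|\nu^\perp|^2\ge2C\ep\}$ the quantity $|\widehat T\nu|/\rho$ has, for large $n$, a positive lower bound depending only on $\ep$. By \eqref{eq:Tnu} the $m$-measure of this set tends to zero. As $\ep$ is arbitrary, \eqref{eq:goal1} is proved.

\subsection{Tangency}

It remains to prove \eqref{eq:goal2}. Fix $p\in\cP$ and a vector $w$ from an orthonormal basis of $W$, and write $q=q_w$. In this subsection we change variables parabolically so that $\bx_0=(0,1)$. This affects neither $\int q(\nu)\dd m$ nor \eqref{eq:iota}, \eqref{eq:E} and \eqref{eq:entropy}.

\medskip\noindent
CLAIM: As $\beta_0\to0$,
\begin{gather}
\int_0^{1/2}\!\!\int g_2(x)\,s^2|\nabla q(\de)\rho(x,s)|^2\dd x\dd s\to0,\label{eq:N1}\\
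q(\de)\rho\to0\quad\text{locally uniformly in }\R^N\times(0,\infty).\label{eq:N2}
\end{gather}

\begin{proof}[Proof of the claim]
Fix a radius $r$. Since $t_0\le\beta_0$ and $x_0\in B_1$, the rescaled $\zeta$ eventually equals one on $B_r$. There $g_2\le C_rg_{1-s}$ for $s\le1/2$. By the definition of $D$, the ball $B_r$ contributes at most $C_r\beta_0$ to \eqref{eq:N1}. Outside $B_r$ we have $g_2\le Ce^{-r^2/16}g_{5-s}$, so the contribution is at most $Ce^{-r^2/16}$ by \eqref{eq:E}. This proves \eqref{eq:N1}.

Along a subsequence, $\rho$ converges locally with all derivatives to the heat extension $\rho_\infty$ of a bounded function. By \eqref{eq:N1} the caloric function $q(\de)\rho_\infty$ is constant for $t<1/2$. By the semigroup property it equals the same constant for all $t$. As $|q(\de)\rho_\infty|\le C/t$, the constant is zero.
\end{proof}

Let $\psi(\rho)=\varphi(\rho+\eta^3)$. Then $0\le-\psi''\le-\varphi''$, and $\psi''/\varphi''\to1$ uniformly on $\cG$. By Lemma~\ref{l:good} it suffices to show that
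\begin{equation}\label{eq:last}
\av{\psi''(\rho)\,q(\nabla\rho)}=o(\eta\ell).
\end{equation}
We split the integral at $t_1=\ell^{-3}$.

\medskip\noindent
\emph{The range $t>t_1$.} Let $h=\log\rho$. By \eqref{eq:bellman} with $Z=\nabla\rho$, the bounded function $t|\nabla\rho|^2/\rho$ satisfies
\[
\cL\big(t|\nabla\rho|^2/\rho\big)=|\nabla\rho|^2/\rho-2t\rho|\nabla^2h|^2 .
\]
We apply \eqref{eq:duhamel}. The term at time $r$ tends to zero along a sequence $r\to0$, because $\av{|\nabla\rho|^2/\rho}$ is finite. Hence $2\av{t\rho|\nabla^2h|^2}\le\eta\ell$. Now
\[
q(\nabla\rho)/\rho=q(\de)\rho-\rho\,q(\de)h,\qquad\av{1_{t>t_1}\,\rho/t}=3\eta\log\ell,
\]
and therefore
\[
\av{1_{t>t_1}|\psi''(\rho)\,q(\nabla\rho)|}\le\av{1_{t>t_1}|q(\de)\rho|}+C\eta\sqrt{\ell\log\ell}.
\]
The first term on the right is negligible by \eqref{eq:N2} and the bound $|q(\de)\rho|\le C/t$. So this range contributes $o(\eta\ell)$.

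\medskip\noindent
\emph{The range $t<t_1$.} With $G=g_{1-t}$, integration by parts at each fixed time gives
\begin{equation}\label{eq:parts}
\int G\,\psi''(\rho)\,q(\nabla\rho)\dd x=\int\psi(\rho)\,q(\de)G\dd x-\int G\,\psi'(\rho)\,q(\de)\rho\dd x .
\end{equation}
We have $0\le\psi(\rho)\le3\ell(\rho+\eta^3)$, $|q(\de)G|\le C(1+|x|^2)G$ and $\int G\rho\dd x=\eta$. Splitting at $|x|^2=16\ell$ shows that the first term on the right is $O(\eta\ell^2)$. Its integral over $(0,t_1)$ is thus $O(\eta/\ell)$.

For the second term, the heat equation gives
\[
q(\de)\rho(\cdot,t)=q(\de)\rho(\cdot,t_1)-\Div U(\cdot,t),\qquad U(\cdot,t)=\int_t^{t_1}\nabla q(\de)\rho(\cdot,s)\dd s .
\]
By Hardy's inequality,
\[
\int_0^{t_1}|U(x,t)|^2\dd t\le4\int_0^{t_1}s^2|\nabla q(\de)\rho(x,s)|^2\dd s .
\]
For fixed $n$, the functions $\psi'$ and $\psi''$ are bounded on $[0,1]$. Also $G+|\nabla G|\le Cg_2$ and $\av{|\nabla\rho|^2}\le1$. After one more integration by parts, the integral over $(0,t_1)$ of the last term in \eqref{eq:parts} is bounded in absolute value by
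\[
C_n\int g_2\,|q(\de)\rho(\cdot,t_1)|\dd x+C_n\Big(\int_0^{t_1}\!\!\int g_2\,|U|^2\dd x\dd t\Big)^{1/2}.
\]
By the claim this is negligible. This proves \eqref{eq:last}, and completes the proof of Theorem~\ref{t:tangent}. \qed

\section{Application to the $K$-state problem}\label{s:appl}

\subsection{Four states}

Our main result is the following.

\begin{theorem}\label{t:four}
Let $Z_1,\dots,Z_4\in\R^{l\times N}$ satisfy $\rank(Z_j-Z_k)=N$ for $j\ne k$. Then every measurable $Z:\Omega\to\{Z_1,\dots,Z_4\}$ with $\Div Z=0$ is a.e.\ constant.

Consequently, for every operator \eqref{eq:A}, a measurable solution of $\cA z=0$ with values in a set of four pairwise incompatible states is a.e.\ constant.
\end{theorem}

\begin{remark}
Four is optimal in every dimension $N\ge2$. Rotating the rows in the example of Kirchheim and Preiss \cite{Ki} gives a non-constant solution of \eqref{eq:div} in a planar domain, with five matrices $Z_k\in\R^{2\times2}$ satisfying \eqref{eq:rank}. The same $\chi$, taken independent of $x_3,\dots,x_N$, solves \eqref{eq:div} for the block diagonal matrices $\operatorname{diag}(Z_k,kI_{N-2})$. These again satisfy \eqref{eq:rank}.
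\end{remark}

\begin{remark}
The theorem applies to any system of conservation laws $\de_tu+\Div f(u)=0$, such as the compressible Euler equations, with $Z=(u,f(u))$. Thus a weak solution with values in a set of four states is constant, unless two of the states satisfy the Rankine--Hugoniot condition across some hyperplane of space-time.
\end{remark}

We need an elementary fact.

\begin{lemma}\label{l:wedge}
If $x_a,y_a\in\R^l$ and $\sum_{a=1}^rx_a\wedge y_a=0$, then these $2r$ vectors span a space of dimension at most $r$.
\end{lemma}
\begin{proof}
The rows of the matrix $(x_1|\dots|x_r|y_1|\dots|y_r)$ span an isotropic subspace for the standard symplectic form on $\R^{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
By Section~\ref{s:prelim} it suffices to prove the first assertion, which is local. We use induction on $N$, with $l$ arbitrary. The case $N=1$ is trivial. For $N=2$, rotating the rows of $Z$ by a right angle gives locally a gradient. We then use the theorem of Chleb\'ik and Kirchheim \cite{ChKi}: a Lipschitz map from a domain into $\R^l$ is affine if its gradient lies a.e.\ in a set of four matrices, no two of which differ by a matrix of rank one.

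Let $N\ge3$, and suppose that $\chi$ is a non-constant solution of \eqref{eq:div}. Here $\dim H=3$. For a subspace $X\subset\R^N$ put
\[
E(X)=\spn\{M(\lambda)\xi:\lambda\in H,\ \xi\in X\}.
\]
By \eqref{eq:rank}, $\dim E(X)\ge\dim X$.

\medskip\noindent
\emph{Step 1: the system does not split.} We claim that
\begin{equation}\label{eq:stable}
\dim E(X)>\dim X\qquad\text{whenever }\{0\}\ne X\ne\R^N .
\end{equation}
Suppose that equality holds for such an $X$, and let $\pi$ be the orthogonal projection onto $E(X)^\perp$. Then $E(X)=(Z_j-Z_k)X$ for $j\ne k$, so $\pi(Z_j-Z_k)$ vanishes on $X$ and is injective on $X^\perp$. The equation $\sum_k\pi(Z_k-Z_1)\nabla\chi_k=0$ thus contains only derivatives along $X^\perp$. In a product of balls in $X$ and $X^\perp$ contained in $\Omega$, it holds on a.e.\ slice parallel to $X^\perp$.

By induction $\chi$ is constant on a.e.\ such slice. It therefore depends only on the variable in $X$, and solves \eqref{eq:div} for the matrices $Z_k|_X$. By induction again, $\chi$ is constant in the product. So $\chi$ is locally constant, a contradiction.

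\medskip\noindent
\emph{Step 2: the inward vectors.} The $H$-valued function $\chi-e_1$ solves a system with symbol $\lambda\mapsto M(\lambda)\xi$. By Lemma~\ref{l:minors} we may apply Theorem~\ref{t:tangent} with $\cP$ the set of components of
\begin{equation}\label{eq:cubic}
M(\lambda)\xi\wedge M(\lambda')\xi\wedge M(\lambda'')\xi ,
\end{equation}
where $\lambda,\lambda',\lambda''$ is a basis of $H$. A change of basis multiplies \eqref{eq:cubic} by a nonzero constant. We obtain $W,S,\lambda^i,\Gamma_i$, and set
\[
X_i=\ran\Gamma_i,\quad r_i=\dim X_i\ge1,\quad E_i=E(X_i),\quad L=\spn\{\lambda^i:i\in S\}.
\]
As $M(\lambda^i)$ is not injective, $\lambda^i$ is not an edge. So it has exactly one negative entry, at $i$, and at least two positive entries. It follows that $|S|\ge3$ and that the $\lambda^i$ are pairwise linearly independent.

If $M(\lambda^i)\xi=M(\lambda^j)\xi=0$ with $i\ne j$ and $\xi\ne0$, then $\dim E(\R\xi)\le1$, against \eqref{eq:stable}. Hence
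\begin{equation}\label{eq:inj}
M(\lambda^i)\text{ is injective on }X_j,\quad\text{and}\quad X_i\cap X_j=\{0\}\qquad(i\ne j).
\end{equation}

Moreover, \emph{$L$ contains an edge}. This is clear if $L=H$. Otherwise $L=H\cap\alpha^\perp$ for some $\alpha\in\R^4$. Choose $i\in S$ with $\alpha_i=\max_{k\in S}\alpha_k$. Then $0=\alpha\cdot\lambda^i=\sum_{k\ne i}\lambda^i_k(\alpha_k-\alpha_i)$ forces $\alpha_k=\alpha_i$ for some $k\ne i$, and $e_k-e_i\in L$.

\medskip\noindent
\emph{Step 3: the tangency condition.} Write $\Gamma_i=\sum_{a=1}^{r_i}\nu_a\otimes\nu_a$ with a basis $(\nu_a)$ of $X_i$. Complete $\lambda^i$ to a basis $\lambda^i,\lambda',\lambda''$ of $H$, and let
\[
\omega_i=\sum_aM(\lambda')\nu_a\wedge M(\lambda'')\nu_a .
\]
The $2r_i$ vectors in this sum span $E_i$. By \eqref{eq:inj}, $X_i\ne\R^N$, so \eqref{eq:stable} and Lemma~\ref{l:wedge} give $\omega_i\ne0$.

Differentiate \eqref{eq:cubic} at $\nu_a$ in a direction $w\in W$, and sum over $a$. The result vanishes by \eqref{eq:T2}. Since $M(\lambda^i)\nu_a=0$, this reads
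\[
M(\lambda^i)w\wedge\omega_i=0\qquad\text{for all }w\in W .
\]
By \eqref{eq:inj}, $M(\lambda^i)W\ne\{0\}$. Hence $\omega_i$ is a simple bivector. Its plane $\Pi_i$ satisfies
\begin{equation}\label{eq:plane}
M(\lambda^i)W\subset\Pi_i\subset E_i,\qquad\dim E_i=r_i+1 ,
\end{equation}
where the last equality follows from Lemma~\ref{l:wedge} and \eqref{eq:stable}. By \eqref{eq:inj} and \eqref{eq:plane}, every $r_j$ is $1$ or $2$.

Suppose $r_i=r_k=1$ with $i\ne k$. As $N\ge3$, \eqref{eq:stable} applies to $X_i\oplus X_k$, so the planes $E_i$ and $E_k$ are distinct. By \eqref{eq:plane} both contain the lines $M(\lambda^i)X_k$ and $M(\lambda^k)X_i$. Thus
\begin{equation}\label{eq:line}
F_{ik}:=E_i\cap E_k=M(\lambda^i)X_k=M(\lambda^k)X_i
\end{equation}
is a line, and
\begin{equation}\label{eq:sing}
M(\lambda)(X_i\oplus X_k)\subset F_{ik}\qquad\text{for all }\lambda\in L_{ik}:=\spn\{\lambda^i,\lambda^k\}.
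\end{equation}
In particular no $M(\lambda)$ with $\lambda\in L_{ik}$ is injective. Since $L$ contains an edge, \emph{the existence of such a pair $i,k$ implies $L=H$}.

\medskip\noindent
\emph{Step 4: the case $r_j=2$ for some $j$.} For $i\ne j$ we then have $\Pi_i=M(\lambda^i)X_j\subset E_j$. With \eqref{eq:plane}, it follows that $M(\lambda)W\subset E_j$ for all $\lambda\in L$. Taking an edge gives $\dim W\le3$. Hence $r_i=1$ and $W=X_i\oplus X_j$ for every $i\ne j$.

Since $|S|\ge3$, Step 3 gives $L=H$. We can therefore choose $i,k$ so that $\lambda^i,\lambda^j,\lambda^k$ is a basis. Now
\[
M(\lambda^j)X_i=M(\lambda^j)W=M(\lambda^j)X_k\subset E_i\cap E_k=F_{ik}.
\]
Together with \eqref{eq:line} and $M(\lambda^i)X_i=\{0\}$, this shows $E_i\subset F_{ik}$. This contradicts $\dim E_i=2$.

\medskip\noindent
\emph{Step 5: the case $r_i=1$ for all $i$.} Again $L=H$, and so $|S|=4$. Relabel so that $\lambda^1,\lambda^2,\lambda^3$ is a basis, and let $X=X_1+X_2+X_3$. By \eqref{eq:line},
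\[
E(X)=F_{12}+F_{13}+F_{23}.
\]
If $\dim X=2$, then $F_{12}=M(\lambda^1)X=F_{13}$ and $F_{12}=M(\lambda^2)X=F_{23}$. Then $E(X)$ is a line, which is impossible. Hence $\dim X=\dim E(X)=3$, and \eqref{eq:stable} gives $X=\R^N$.

We may thus regard $M(\lambda)$, $\lambda\in H$, as a $3\times3$ matrix. Its determinant is a cubic form on $H$ which is nonzero on edges. By \eqref{eq:sing} it vanishes on all the planes $L_{ik}$. But four pairwise independent vectors spanning $H$ determine at least four distinct planes, and a nonzero cubic form vanishes on at most three. This contradiction completes the induction.
\end{proof}

\subsection{Any finite number of states}

Under a condition on the characteristic set, the number of states plays no role.

\begin{theorem}\label{t:many}
Let $d=3$, and suppose that $V=\{\xi\in\R^N:\ker\bA(\xi)\ne\{0\}\}$ contains no two-dimensional subspace. Then every measurable solution of $\cA z=0$ with values in a finite set of pairwise incompatible states is a.e.\ constant.
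\end{theorem}

\begin{remark}
An example is the system satisfied by the space-time gradient of a solution of the wave equation in $\R^{1+2}$. Here both $V$ and $\Lambda$ are the light cone. So a Lipschitz solution of this equation is affine if its gradient takes finitely many values, no two of which differ by a null vector.
\end{remark}

\begin{proof}
Suppose that $z=\sum_k\chi_kz_k$ is a non-constant solution, and let $\cP$ be the set of $3\times3$ minors of $\bA$. By Lemma~\ref{l:minors}, $p(\de)z=0$ for $p\in\cP$. These operators need not annihilate $\chi$, so Theorem~\ref{t:tangent} does not apply as stated. We first show that its conclusions hold for the indices we need.

Run the proof of Theorem~\ref{t:tangent} with $z(\theta)=P_tz$ in place of $\theta$ in the definitions of $D$ and $\tau$, where $z(\lambda)=\sum_k\lambda_kz_k$. Lemma~\ref{l:tensor} remains valid, since $|\nabla^kz(\theta)|\le C|\nabla^k\theta|$. The proof of \eqref{eq:goal1} uses nothing about $D$ beyond that lemma and the positivity of $D$ and $\cL D$. We thus obtain $W$, $S$, $\lambda^i$ and $\Gamma_i$ satisfying \eqref{eq:T1}.

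Let $S'$ be the set of those $i\in S$ for which $z_i$ is an extreme point of the convex hull of $\{z_k:k\in S\}$. For $i\in S'$ choose $y\in\R^3$ with $\alpha_k:=y\cdot(z_k-z_i)>0$ for all $k\in S\setminus\{i\}$, and put
\[
\tilde\rho=y\cdot(z(\theta)-z_i)=(\alpha\cdot\lambda)\rho,\qquad\rho_*=\sum_{k\in S\setminus\{i\}}\alpha_k\theta_k+\sum_{k\notin S}\theta_k .
\]
Then $\rho_*$ is caloric and $c\rho\le\rho_*\le C\rho$. The proof of \eqref{eq:N1} applies to $\tilde\rho$. It also applies to each $\theta_k$ with $k\notin S$, because $\av{|\nabla\theta_k|^2}\le\theta_k(\bx_0)\le\beta_0$ and the first estimate in \eqref{eq:E} holds componentwise. Hence \eqref{eq:N1}, and with it \eqref{eq:N2}, holds for $\rho_*$.

Apart from these two facts, the proof of \eqref{eq:last} uses only that $\rho$ is the heat extension of a bounded nonnegative function, with $\rho(\bx_0)\le C\eta$ and $\av{|\nabla\rho|^2/\rho}\le C\eta\ell$. These properties are shared by $\rho_*$, so
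\[
\av{\psi''(\rho_*)\,q(\nabla\rho_*)}=o(\eta\ell).
\]
Write $\rho_*=\sigma\rho$. By \eqref{eq:variance} and \eqref{eq:entropy}, replacing $\nabla\rho_*$ by $\sigma\nabla\rho$ changes the left side by $O(\eta\sqrt\ell)$. Therefore
\[
\int\frac{\sigma^2\psi''(\sigma\rho)}{\varphi''(\rho)}\,q(\nu)\dd m\to0 .
\]
The quotient in this integral is bounded, and it equals $\sigma+o(1)$ uniformly on $\cG\cap\{\rho\le\delta/\ell\}$.

We check that $m(\rho>\delta/\ell)\to0$. Apply \eqref{eq:duhamel} to $\varphi(\rho+\delta/\ell)-\varphi(\delta/\ell)$. This function is nonnegative, and at $\bx_0$ it is at most $\eta\varphi'(\delta/\ell)\le\eta\log(1+\ell)$. Since $-\varphi''(\rho)\le-8\varphi''(\rho+\delta/\ell)$ for $\rho>\delta/\ell$, we get $m(\rho>\delta/\ell)\le16\log(1+\ell)/\ell$.

Finally, $\sigma$ is a linear function of $\lambda$, and $\int|\lambda-\bar\lambda|^2\dd m\to0$. So $\sigma$ converges in $L^2(m)$ to a positive constant. It follows that $\int q(\nu)\dd m\to0$. Thus \eqref{eq:T2} holds for every $i\in S'$.

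We can now conclude. For $i\in S'$ we have $z(\lambda^i)\ne0$, and $M(\lambda^i)\xi=\bA(\xi)z(\lambda^i)$. So $\ker M(\lambda^i)\subset V$ is a line, and $\Gamma_i=\nu_i\otimes\nu_i$ with $\nu_i\in W$. For $i,j\in S'$ and $p\in\cP$, all four coefficients of the cubic $(a,b)\mapsto p(a\nu_i+b\nu_j)$ vanish by \eqref{eq:T2}. Hence $\spn\{\nu_i,\nu_j\}\subset V$, and all these $\nu_i$ are parallel to one vector $\nu\ne0$.

By incompatibility the vectors $\bA(\nu)z_k$ are distinct. Choose $v\in\R^l$ so that the numbers $v\cdot\bA(\nu)z_k$ are distinct, and let $i$ maximize them over $S$. Then $i\in S'$, and
\[
0=v\cdot M(\lambda^i)\nu=\sum_{k\ne i}\lambda^i_k\;v\cdot\bA(\nu)(z_k-z_i)<0,
\]
a contradiction.
\end{proof}

\end{document}
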